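\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\res}{Res}
\allowdisplaybreaks

\begin{document}

\title[Tau function of the extended bigraded Toda hierarchy]
{A short construction of the tau function and Hirota bilinear equations
for the extended bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

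\begin{abstract}
In this paper we give a short proof of the theorem of Li, He, Wu and Cheng
that every pair of wave operators of the extended bigraded Toda hierarchy
(EBTH) has a tau function, unique up to a trivial factor. A single Miwa shift
acts on the wave operators as a difference operator of first order. It follows
that the equations defining the tau function ask for a common fixed vector of
commuting operators, and the logarithms of these operators form a flat
connection. We also reprove that the tau functions are exactly the
non-vanishing solutions of the operator-valued Hirota bilinear equations
(HBEs).
\end{abstract}

\maketitle

\section{Introduction}

The Toda lattice \cite{Toda} is one of the basic integrable systems, and it has
been enlarged several times. Ueno and Takasaki \cite{UT} placed it in the
two-dimensional Toda hierarchy. The Gromov--Witten theory of $\mathbb{CP}^1$
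calls for a continuous space variable and additional logarithmic flows. These
give the extended Toda hierarchy \cite{CDZ}, whose Hirota bilinear equations
(HBEs) were found by Milanov \cite{M}. Carlet \cite{C} then allowed Lax
operators of any bidegree $(N,M)$ and obtained the extended bigraded Toda
hierarchy (EBTH), which governs the Gromov--Witten theory of $\mathbb{CP}^1$
with two orbifold points \cite{MT,CL}. The Sato theory of the EBTH was
developed by Li, He, Wu and Cheng \cite{LHWC}. Their main theorem
\cite[Theorem 4.2]{LHWC} states that every pair of wave operators has an
essentially unique tau function. Its companion \cite[Theorem 5.1]{LHWC}
characterizes tau functions by HBEs.

The existence proof in \cite{LHWC} follows the scheme of \cite{DJKM} and has
two stages. In the first, two Miwa shifts are put into the bilinear identity at
once, in three different ways. The residues are evaluated and the symbols of
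the inverse wave operators are eliminated. In the second, a 1-form is defined
by residues. Its differential is shown to be constant and then to be zero, and
two series of integration constants are removed. For $N=M=1$, Milanov's proof
\cite[Section 2.3]{M} is shorter. It has a first stage of the same kind, then
rewrites the equations for $\log\tau$ as a first order system and checks the
compatibility conditions. Carlet and van de Leur briefly recall the
construction of $\tau$ for general $(N,M)$ in \cite[Section 3]{CL}. Bakalov and
Yadavalli \cite{BY}, following Takasaki \cite{T2}, shorten the derivation of
the bilinear equations, but they quote the existence of $\tau$ from
\cite{LHWC,CL}.

There is a second line of work, on Fay identities. These identities express
that a Miwa shift acts on wave functions as a Darboux transformation, that is,
as an operator of first order. See Adler and van Moerbeke \cite{AvM} for the KP
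hierarchy, Teo \cite{Teo} and Takasaki \cite{T1} for the Toda hierarchy, and
\cite{BY} for the EBTH. This fact is usually deduced from the tau function.

The purpose of this paper is to shorten the existence proof by using that fact
before a tau function is available. It follows from the bilinear identity by
counting powers of the shift operator, and it shows that the operators which
should fix $\tau$ commute. This replaces the first stage. The logarithms of
these operators are then commuting first order differential operators, and
$\tau$ lies in their common kernel. This replaces the second stage. Apart from
elementary calculus, the only result we quote is the
Baker--Campbell--Hausdorff formula.

The sections are arranged in the following way. Section 2 recalls the EBTH.
Section 3 proves the bilinear identity for wave operators by the classical
argument. Section 4 contains the new proof of the existence theorem. Sections 5
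and 6 treat the HBEs of the EBTH and of the bigraded Toda hierarchy (BTH).
Section 7 compares the proof with the earlier ones.

\section{The EBTH}

Fix $N,M\geq1$. Write $f^+(x)=f(x+\ep)$, and let $\Lambda$ be a symbol with
$\Lambda f=f^+\Lambda$ and $\Lambda\pa_x=\pa_x\Lambda$. We use series in
$\Lambda^{\pm1}$ whose coefficients are differential operators in $x$. The
series with finitely many positive powers form a ring, and so do those with
finitely many negative powers. A Laurent polynomial in $\Lambda$ can multiply
any series. The subscripts $+$ and $-$ denote the parts with powers $\geq0$ and
$<0$.

Consider two series whose coefficients are functions,
\begin{equation}\label{P}
\P_L=\sum_{i\geq0}w_i\Lambda^{-i},\qquad
\P_R=\sum_{i\geq0}\tilde w_i\Lambda^{i},
\end{equation}
with $w_0=1$ and $\tilde w_0$ non-vanishing. Both are invertible. They dress a
Lax operator $\L$ if
\begin{equation}\label{dress}
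\L=\P_L\Lambda^N\P_L^{-1}=\P_R\Lambda^{-M}\P_R^{-1}.
\end{equation}
The second equality forces $\L=\Lambda^N+\dots+u_{-M}\Lambda^{-M}$ with
$u_{-M}=\tilde w_0(x)/\tilde w_0(x-M\ep)$. The logarithm of $\L$ is
\begin{equation}\label{log}
\log\L=\tfrac12\bigl(\P_L\,\ep\pa_x\,\P_L^{-1}-\P_R\,\ep\pa_x\,\P_R^{-1}\bigr)
=\tfrac{\ep}{2}\bigl(\P_{Rx}\P_R^{-1}-\P_{Lx}\P_L^{-1}\bigr),
\end{equation}
where the subscript $x$ means that the coefficients are differentiated.

The times of \cite{LHWC} are $t_{\alpha,n}$ with $-M\leq\alpha\leq N$ and
$n\geq0$. We rescale them by constants:
\begin{align*}
t_k&=\frac{\Gamma(2-\frac{\alpha-1}{N})}
{\ep\,\Gamma(n+2-\frac{\alpha-1}{N})}\,t_{\alpha,n},
&&k=N(n+1)-\alpha+1,\quad 1\leq\alpha\leq N,\\
\bar t_k&=\frac{\Gamma(2+\frac{\alpha}{M})}
{\ep\,\Gamma(n+2+\frac{\alpha}{M})}\,t_{\alpha,n},
&&k=M(n+1)+\alpha,\quad -M<\alpha\leq0,\\
y_n&=\frac{t_{-M,n}}{\ep\,n!},&&n\geq1.
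\end{align*}
In each of the first two lines $k$ takes every positive integer value once. Put
$\bt=(t,\bar t,y)$, $x_0=t_{-M,0}$ and
$c_n=\frac12(\frac1M+\frac1N)\sum_{j=1}^n\frac1j$. The generators of the flows
become
\begin{align*}
B_{t_k}&=\P_L\Lambda^k\P_L^{-1},&
B_{\bar t_k}&=\P_R\Lambda^{-k}\P_R^{-1},\\
B_{y_n}&=2\L^n(\log\L-c_n),&
B_{x_0}&=2\ep^{-1}\log\L .
\end{align*}

\begin{definition}
The series \eqref{P} are \emph{wave operators of the EBTH} if they satisfy
\eqref{dress} and, for every time $\nu$, the Sato equations
\begin{equation}\label{sato}
\pa_\nu\P_L=-(B_\nu)_-\P_L,\qquad \pa_\nu\P_R=(B_\nu)_+\P_R .
\end{equation}
\end{definition}

By \eqref{log}, the equations for $\nu=x_0$ say exactly that $\P_L$ and $\P_R$
depend on $x$ and $x_0$ through $x+x_0$. We therefore write $x$ for this sum,
and from now on $\nu$ runs over the components of $\bt$.

The class of functions is left open in \cite{LHWC}, so we state what is used.
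Let $\F$ be the commutative algebra of functions of $(x,\bt)$ in which the
coefficients lie. It is closed under differentiation, under
$x\mapsto x\pm\ep/2$, and under the restriction $f\mapsto f|_0$ to
$t=\bar t=0$. As in \cite{LHWC}, non-vanishing functions are understood to have
logarithms. With $d$ the differential in the variables $t,\bar t$ alone, we
need two facts from calculus.
\begin{enumerate}
\item[(F1)] If $df=0$, then $f=f|_0$. If $\omega$ is a 1-form with
$d\omega=0$, there is a non-vanishing $g$ with $dg=g\,\omega$ and $g|_0=1$.
\item[(F2)] If $c$ is non-vanishing and $dc=0$, then $c=\theta_0^+/\theta_0$
for some non-vanishing $\theta_0$ with $d\theta_0=0$.
\end{enumerate}
The first is the Poincar\'e lemma. The second amounts to solving $u^+-u=v$ for
$v=\log c$. Both hold in the two usual settings.
\begin{enumerate}
\item[(a)] $\ep>0$ is a number, and functions are complex-valued, smooth in
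$x\in\mathbb R$, and smooth or formal in the times. Choose a smooth $\chi(x)$
equal to $0$ for $x\leq0$ and to $1$ for $x\geq1$, and take the locally finite
sum
\[
u=\sum_{j\geq1}(\chi v)(x-j\ep)-\sum_{j\geq0}\bigl((1-\chi)v\bigr)(x+j\ep).
\]
\item[(b)] $\ep$ is formal, as in \cite{M}, and functions are power series in
the times over $C^\infty(\mathbb R)((\ep))$, with exponentials adjoined. Here
one integrates $\ep\pa_xu=\frac{\ep\pa_x}{e^{\ep\pa_x}-1}\,v$.
\end{enumerate}

\section{The Hirota bilinear identity of wave operators}

Let $\bs$ be a sequence of formal variables $s_\nu$, one for each component of
$\bt$. By $f(\bt+\bs)$ we always mean the Taylor series in $\bs$. Put
\begin{align*}
\xi_L(\bt;\lambda,\ell)&=\sum_{k\geq1}t_k\lambda^k
+\sum_{n\geq1}y_n\lambda^{nN}(\ell-c_n),\\
\xi_R(\bt;\lambda,\ell)&=-\sum_{k\geq1}\bar t_k\lambda^{-k}
+\sum_{n\geq1}y_n\lambda^{-nM}(\ell+c_n).
\end{align*}
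The next proposition is known; see \cite{UT,M,LHWC}, and \cite{CL,BY} for the
observation that the starred operators need not be assumed to be inverses. We
include the proof to keep the paper self-contained.

\begin{proposition}\label{HBI}
Let $\P_L,\P_R$ be as in \eqref{P}, and let
$\P_L^*=\sum_{i\geq0}\Lambda^{-i}w_i'$ with $w_0'=1$ and
$\P_R^*=\sum_{i\geq0}\Lambda^{i}\tilde w_i'$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\P_L,\P_R$ are wave operators, $\P_L^*=\P_L^{-1}$ and
$\P_R^*=\P_R^{-1}$.
\item[(ii)] For every integer $r\geq0$,
\begin{equation}\label{bil}
\P_L(\bt+\bs)\,e^{\xi_L(\bs;\Lambda,\ep\pa_x)}\Lambda^{Nr}\P_L^*(\bt)
=\P_R(\bt+\bs)\,e^{\xi_R(\bs;\Lambda,\ep\pa_x)}\Lambda^{-Mr}\P_R^*(\bt).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_\nu$ and $Y_\nu$ be the coefficients of $s_\nu$ in the left and right
exponents of \eqref{bil}. They all commute. If \eqref{dress} holds, then
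\[
B_\nu=\P_LX_\nu\P_L^{-1}-\P_RY_\nu\P_R^{-1}.
\]
This is immediate for $t_k$ and $\bar t_k$, and it follows from \eqref{log} for
$y_n$. The series $(\pa_\nu\P_L)\P_L^{-1}$ has only negative powers of
$\Lambda$, and $(\pa_\nu\P_R)\P_R^{-1}$ has none. So, given \eqref{dress}, the
Sato equations are equivalent to
\begin{equation}\label{A}
(\pa_\nu\P_L+\P_LX_\nu)\P_L^{-1}=(\pa_\nu\P_R+\P_RY_\nu)\P_R^{-1}.
\end{equation}

Assume (i), and call the common value in \eqref{A} $A_\nu$. Its powers of
$\Lambda$ are bounded above and below, so it is a Laurent polynomial. Both
sides of \eqref{bil} solve $\pa U/\pa s_\nu=A_\nu(\bt+\bs)\,U$ and equal $\L^r$
at $\bs=0$. They therefore agree, by induction on the degree in $\bs$.

Assume (ii). At $\bs=0$, $r=0$ we get $\P_L\P_L^*=\P_R\P_R^*$. The left side is
$1$ plus negative powers and the right side has no negative powers, so both
equal $1$. Now $\bs=0$, $r=1$ gives \eqref{dress}, and the terms linear in
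$\bs$ for $r=0$ give \eqref{A}.
\end{proof}

\section{The existence of the tau function}

Write $[z]=(z,z^2/2,z^3/3,\dots)$ and
\[
D(z)=\sum_{k\geq1}\frac{z^k}{k}\pa_{t_k},\quad
\bar D(z)=\sum_{k\geq1}\frac{z^k}{k}\pa_{\bar t_k},\qquad
T_z=e^{-D(z)},\quad \bar T_z=e^{\bar D(z)}.
\]
Thus $T_z$ and $\bar T_z$ are the Miwa shifts $t\mapsto t-[z]$ and
$\bar t\mapsto\bar t+[z]$. In a product, each acts only on the function that
follows it. Let $\P_L,\P_R$ be wave operators, write their inverses as in
Proposition \ref{HBI}, and put
\[
p(z)=\sum_i w_iz^i,\quad \bar p(z)=\sum_i\tilde w_iz^i,\quad
p^*(z)=\sum_i w_i'z^i,\quad \bar p^*(z)=\sum_i\tilde w_i'z^i .
\]
The symbols called $P_L,P_R,P_L^{-1},P_R^{-1}$ in \cite{LHWC} are
$p(\lambda^{-1})$, $\bar p(\lambda)$, $p^*(\lambda^{-1})$, $\bar p^*(\lambda)$.
In the rescaled times, the definition \cite[(4.1)--(4.4)]{LHWC} reads as
follows.

\begin{definition}
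A non-vanishing function $\tau(x_0,\bt)$ is a \emph{tau function} of the pair
$\P_L,\P_R$ if $\theta(x,\bt)=\tau(x-\ep/2,\bt)$ satisfies
\begin{align}
p(z)&=\frac{T_z\theta}{\theta},&
\bar p(z)&=\frac{\bar T_z\theta^+}{\theta},\label{tau}\\
p^*(z)&=\frac{T_z^{-1}\theta^+}{\theta^+},&
\bar p^*(z)&=\frac{\bar T_z^{-1}\theta}{\theta^+}.\label{taustar}
\end{align}
\end{definition}

Equations \eqref{tau} say that $\theta$ is fixed by
\[
V(z)\colon f\mapsto\frac{T_zf}{p(z)},\qquad
\bar V(z)\colon f\mapsto\frac{\bar T_zf^+}{\bar p(z)}.
\]
These are power series in $z$ whose coefficients are linear operators on $\F$.
The following lemma is equivalent to \cite[Lemma 4.1]{LHWC}, but its proof is
different.

\begin{lemma}\label{commute}
All the coefficients of $V(z)$ and $\bar V(z)$ commute with one another.
\end{lemma}

\begin{proof}
Take $r=0$ in \eqref{bil}. For $\bs=(-[z],0,0)$ the two exponentials are
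$1-z\Lambda$ and $1$. For $\bs=(0,[z],0)$ they are $1$ and $1-z\Lambda^{-1}$;
in this case we also multiply on the left by $\Lambda$. This gives the first
equality in each of the lines
\begin{align*}
(T_z\P_L)(1-z\Lambda)\P_L^{-1}&=(T_z\P_R)\P_R^{-1}=a-z\Lambda,\\
(\bar T_z\P_L^+)\,\Lambda\,\P_L^{-1}
&=(\bar T_z\P_R^+)(\Lambda-z)\P_R^{-1}=\Lambda-b .
\end{align*}
The second equalities hold for some $a,b\in\F[[z]]$. Indeed, in each line the
left member has no power above $\Lambda^1$, its coefficient of $\Lambda^1$ is
the one shown, and the middle member has no negative power.

Multiply each line on the right by $\P_L$, and separately by $\P_R$. Write the
coefficients on the left, and replace $\Lambda$ by $\zeta^{-1}$ in the first
case and by $\zeta$ in the second. We obtain four identities in
$\F[[z,\zeta]]$:
\begin{align*}
(\zeta-z)\,T_zp(\zeta)&=\zeta a\,p(\zeta)-z\,p^+(\zeta),&
T_z\bar p(\zeta)&=a\,\bar p(\zeta)-z\zeta\,\bar p^+(\zeta),\\
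(\zeta-z)\,\bar T_z\bar p^+(\zeta)&=\zeta\,\bar p^+(\zeta)-b\,\bar p(\zeta),&
\bar T_zp^+(\zeta)&=p^+(\zeta)-\zeta b\,p(\zeta).
\end{align*}
Putting $\zeta=z$ in the left column gives $a=p^+(z)/p(z)$ and
$b=z\,\bar p^+(z)/\bar p(z)$. Substitute these values, and exchange $z$ and
$\zeta$ in the last identity:
\begin{align}
(\zeta-z)\,p(z)\,T_zp(\zeta)
&=\zeta\,p^+(z)\,p(\zeta)-z\,p(z)\,p^+(\zeta),\label{c1}\\
(\zeta-z)\,\bar p(z)\,\bar T_z\bar p^+(\zeta)
&=\zeta\,\bar p(z)\,\bar p^+(\zeta)-z\,\bar p^+(z)\,\bar p(\zeta),\label{c2}\\
p(z)\,T_z\bar p(\zeta)
&=p^+(z)\,\bar p(\zeta)-z\zeta\,p(z)\,\bar p^+(\zeta)
=\bar p(\zeta)\,\bar T_\zeta p^+(z).\label{c3}
\end{align}
The right sides of \eqref{c1} and \eqref{c2} are antisymmetric in $z,\zeta$,
and $\zeta-z$ is not a zero divisor. Hence
\[
V(z)V(\zeta)f=\frac{T_zT_\zeta f}{p(z)\,T_zp(\zeta)}
\quad\text{and}\quad
\bar V(z)\bar V(\zeta)f
=\frac{\bar T_z\bar T_\zeta f^{++}}{\bar p(z)\,\bar T_z\bar p^+(\zeta)}
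\]
are symmetric in $z,\zeta$. Finally, $V(z)\bar V(\zeta)f$ and
$\bar V(\zeta)V(z)f$ are the quotients of $T_z\bar T_\zeta f^+$ by the two
outer members of \eqref{c3}, so they are equal.
\end{proof}

\begin{theorem}\label{main}
Every pair of wave operators of the EBTH has a tau function $\tau$. The tau
functions of the pair are exactly the products $C\tau$, where $C$ is
non-vanishing, independent of all $t_{\alpha,n}$ with $-M+1\leq\alpha\leq N$,
$n\geq0$, and $\ep$-periodic in $t_{-M,0}$.
\end{theorem}

\begin{proof}
\emph{Step 1: solving \eqref{tau}.} The operator $K=\bar V(0)$, given by
$Kf=f^+/\tilde w_0$, is invertible. Both
\[
V(z)=\frac1{p(z)}\,e^{-D(z)}\quad\text{and}\quad
\bar V(z)K^{-1}=\frac{\bar T_z\tilde w_0}{\bar p(z)}\,e^{\bar D(z)}
\]
have the form $e^he^\delta$, where $h\in z\F[[z]]$ and $\delta$ is a derivation
divisible by $z$. The Baker--Campbell--Hausdorff formula says that
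$\log(e^he^\delta)-h-\delta$ is a $z$-adically convergent sum of rational
multiples of iterated commutators of $h$ and $\delta$. Each such commutator is
multiplication by a function, because $[\delta,f]=\delta(f)$ and functions
commute. So there are $\omega_k,\bar\omega_k\in\F$ with
\begin{equation}\label{logV}
\log V(z)=-\sum_{k\geq1}\frac{z^k}{k}(\pa_{t_k}-\omega_k),\qquad
\log\bigl(\bar V(z)K^{-1}\bigr)
=\sum_{k\geq1}\frac{z^k}{k}(\pa_{\bar t_k}-\bar\omega_k).
\end{equation}
The coefficients of these logarithms are polynomials in $K^{-1}$ and the
coefficients of $V$ and $\bar V$. By Lemma \ref{commute}, the operators
$\pa_{t_k}-\omega_k$ and $\pa_{\bar t_k}-\bar\omega_k$ therefore commute with
one another and with $K$. That they commute with one another means that
$\omega=\sum_k(\omega_k\,dt_k+\bar\omega_k\,d\bar t_k)$ is closed.

Take $g$ from (F1), take $\theta_0$ from (F2) with $c=\tilde w_0|_0$, and put
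$\theta=\theta_0g$. Then $d\theta=\theta\,\omega$. Since $K$ commutes with the
operators above, $K\theta$ solves the same equation. So $K\theta/\theta$ equals
its value at $t=\bar t=0$, which is $1$. Thus $\theta$ is fixed by $K$ and
killed by both logarithms \eqref{logV}. Hence it is fixed by $V(z)$ and
$\bar V(z)$, which is \eqref{tau}.

\emph{Step 2: \eqref{tau} implies \eqref{taustar}.} This step is standard; see
\cite{DJKM,M}. In \eqref{bil} take $r=0$ and $\bs=([z],0,0)$ or $(0,-[z],0)$.
The exponential different from $1$ is $\sum_{k\geq0}z^k\Lambda^k$ on the left,
or $\sum_{k\geq0}z^k\Lambda^{-k}$ on the right. The $i$th term of a wave
operator and the $j$th term of its inverse contribute to $\Lambda^0$ exactly
when $k=i+j$. So the coefficients of $\Lambda^0$ give
\[
p^*(z)\,T_z^{-1}p(z)=\frac{T_z^{-1}\tilde w_0}{\tilde w_0},\qquad
\bar p^*(z)\,\bar T_z^{-1}\bar p(z)=1 .
\]
By \eqref{tau} we have $T_z^{-1}p(z)=\theta/T_z^{-1}\theta$,
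$\ \bar T_z^{-1}\bar p(z)=\theta^+/\bar T_z^{-1}\theta$ and
$\tilde w_0=\theta^+/\theta$. Substitution gives \eqref{taustar}.

\emph{Step 3: uniqueness.} The ratio $C$ of two solutions of \eqref{tau}
satisfies $T_zC=C$ and $\bar T_zC^+=C$. At $z=0$ this gives $C^+=C$. Then $C$
is fixed by $T_z$ and $\bar T_z$, so it is killed by their logarithms $-D(z)$
and $\bar D(z)$. That is, $dC=0$. Conversely, a factor with $C^+=C$ and $dC=0$
cancels from \eqref{tau} and \eqref{taustar}.
\end{proof}

\begin{remark}
Suppose that $\ep$ is formal and that \eqref{tau} is read as a system for
$\log\tau$ with $\log\tilde w_0$ given, as in \cite{M,LHWC}. Then the
periodicity reads $(e^{\ep\pa_x}-1)\log C=0$, which is equivalent to
$\pa_x\log C=0$. So $C$ is independent of $t_{-M,0}$, and this is the form in
which \cite{LHWC} states uniqueness. When $\ep$ is a number, Theorem \ref{main}
shows that periodic factors do occur.
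\end{remark}

\begin{remark}
The three Fay-like identities of \cite[Section 4]{LHWC} need no further
argument. They are \eqref{c1}--\eqref{c3} with \eqref{tau} substituted and the
denominator $\theta\theta^+$ cleared, after a shift $x\mapsto x-\ep$ in the
last two.
\end{remark}

\section{The HBEs of the EBTH}

In the rescaled times, the vertex operators of \cite{LHWC} act on
$\tau(x_0,\bt)$ by
\begin{align*}
\Gamma^{\pm a}&=\lambda^{\pm x_0/\ep}\,e^{\pm\xi_L(\bt;\lambda,\log\lambda)}\,
e^{\mp\frac\ep2\pa_{x_0}}\,T_{1/\lambda}^{\pm1},\\
\Gamma^{\mp b}&=\lambda^{\pm x_0/\ep}\,e^{\pm\xi_R(\bt;\lambda,\log\lambda)}\,
e^{\pm\frac\ep2\pa_{x_0}}\,\bar T_{\lambda}^{\pm1}.
\end{align*}
Let $(x_0',\bt')$ be a second copy of the times, and put
\[
\eta_a=\sum_{n\geq1}(y_n-y_n')\lambda^{nN},\qquad
\eta_b=\sum_{n\geq1}(y_n-y_n')\lambda^{-nM}.
\]
Following Milanov \cite{M}, one turns a pair of functions into an operator in
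$x$ by
\[
(\Gamma_j^{\delta\#}\otimes\Gamma_j^{\delta})(f\otimes g)
=f(x_0+x,\bt)\circ e^{\eta_j\ep\pa_x}\circ g(x_0'+x,\bt'),\qquad j=a,b.
\]
The \emph{HBEs of the EBTH} are the equations
\begin{equation}\label{HBE}
\begin{split}
\res_\lambda\Bigl(&\lambda^{Nr-1}
(\Gamma_a^{\delta\#}\otimes\Gamma_a^\delta)(\Gamma^a\otimes\Gamma^{-a})\\
&-\lambda^{-Mr-1}
(\Gamma_b^{\delta\#}\otimes\Gamma_b^\delta)(\Gamma^{-b}\otimes\Gamma^{b})
\Bigr)(\tau\otimes\tau)=0
\end{split}
\end{equation}
at $x_0-x_0'=m\ep$, for all integers $m$ and $r\geq0$. They are read as power
series in $\bs=\bt-\bt'$, and $\res_\lambda$ is the coefficient of
$\lambda^{-1}$. The proof below shows that $\log\lambda$ drops out.

\begin{theorem}\label{hirota}
A non-vanishing function $\tau$ is a tau function of some pair of wave
operators of the EBTH if and only if it satisfies \eqref{HBE}.
\end{theorem}

\begin{proof}
For any non-vanishing $\tau$, define $p,\bar p,p^*,\bar p^*$ by \eqref{tau} and
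\eqref{taustar}, and let $\P_L,\P_R,\P_L^*,\P_R^*$ be the series with these
coefficients. They have the form required in Proposition \ref{HBI}, and $\tau$
is a tau function exactly when they satisfy (i) there. So it suffices to show
that \eqref{HBE} is equivalent to \eqref{bil}.

As in \cite{M}, we use
\[
\lambda^{x/\ep}\circ e^{\eta_j\ep\pa_x}\circ\lambda^{-x/\ep}
=e^{\eta_j(\ep\pa_x-\log\lambda)} .
\]
The coefficient of $\ell$ is $\eta_a$ in $\xi_L(\bs;\lambda,\ell)$ and $\eta_b$
in $\xi_R(\bs;\lambda,\ell)$. So this factor replaces $\log\lambda$ by
$\ep\pa_x$ in the exponents. Also $\lambda^{(x_0-x_0')/\ep}=\lambda^m$. Writing
$x$ for $x+x_0$ again, we see that \eqref{HBE} is
\begin{align*}
&\res_\lambda\lambda^{Nr+m-1}\,(T_{1/\lambda}\theta)(x,\bt)\circ
e^{\xi_L(\bs;\lambda,\ep\pa_x)}\circ
(T_{1/\lambda}^{-1}\theta^+)(x-m\ep,\bt')\\
&\quad=\res_\lambda\lambda^{-Mr+m-1}\,(\bar T_{\lambda}\theta^+)(x,\bt)\circ
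e^{\xi_R(\bs;\lambda,\ep\pa_x)}\circ
(\bar T_{\lambda}^{-1}\theta)(x-m\ep,\bt').
\end{align*}
Divide on the left by $\theta(x,\bt)$ and on the right by
$\theta^+(x-m\ep,\bt')$. This gives the equivalent equation
\begin{align*}
&\res_\lambda\lambda^{Nr+m-1}\,p(x,\bt;\lambda^{-1})\circ
e^{\xi_L(\bs;\lambda,\ep\pa_x)}\circ p^*(x-m\ep,\bt';\lambda^{-1})\\
&\quad=\res_\lambda\lambda^{-Mr+m-1}\,\bar p(x,\bt;\lambda)\circ
e^{\xi_R(\bs;\lambda,\ep\pa_x)}\circ\bar p^*(x-m\ep,\bt';\lambda).
\end{align*}
Now $\Lambda$ commutes with the exponentials in \eqref{bil}, and
$\Lambda^{-m}f(x)=f(x-m\ep)\Lambda^{-m}$. Hence these two residues are the
coefficients of $\Lambda^{-m}$ on the two sides of \eqref{bil}, taken at the
base point $\bt'$. As $m$ is arbitrary, the theorem follows.
\end{proof}

\section{The HBEs of the BTH}

The BTH is obtained by omitting the times $y_n$ and their flows. Let
$\Gamma^{\pm c}$ and $\Gamma^{\pm d}$ be $\Gamma^{\pm a}$ and $\Gamma^{\pm b}$
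with $y=0$ and with the powers of $\lambda^{x_0/\ep}$ deleted.

\begin{corollary}
Theorem \ref{main} holds for the BTH. Its tau functions are the non-vanishing
solutions of
\[
\res_\lambda\bigl(\lambda^{Nr+m-1}\,\Gamma^c\otimes\Gamma^{-c}
-\lambda^{-Mr+m-1}\,\Gamma^{-d}\otimes\Gamma^{d}\bigr)(\tau\otimes\tau)=0
\]
at $x_0-x_0'=m\ep$, for all integers $m$ and $r\geq0$.
\end{corollary}

\begin{proof}
The proofs above apply unchanged with $\bt=(t,\bar t)$. Now $\eta_a=\eta_b=0$,
and the deleted powers of $\lambda$ combine to $\lambda^m$.
\end{proof}

\section{Conclusions and discussions}

We have proved Theorems 4.2 and 5.1 and Corollary 6.1 of \cite{LHWC}, for all
$N$ and $M$ and with all logarithmic flows, starting from the Sato equations.
Sections 3, 5 and 6 are condensed forms of known arguments \cite{UT,M,LHWC,CL}.
The simplification lies in Lemma \ref{commute} and in Step 1 of Theorem
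\ref{main}.

In \cite{M} and \cite{LHWC} the compatibility identities come from double Miwa
shifts, partial fractions and the elimination of auxiliary symbols. Lemma
\ref{commute} uses none of these. One shift in each family of times gives a
first order operator, and that operator gives the three identities together
with the Fay-like identities. The link between Miwa shifts and Darboux
transformations is borrowed from \cite{AvM,Teo,T1,BY}.

In Step 1 the form $\omega$ is never computed. It is closed because logarithms
of commuting operators commute. The same commutativity takes care of the shift
in $x$, for which \cite{M} checks a separate compatibility condition.
Exponentiation returns \eqref{tau} exactly, so the constant 2-form and the
series of integration constants treated in \cite{LHWC} do not arise. The
closest earlier argument that we know is Milanov's reduction to a first order
system \cite[Section 2.3]{M}.

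Section 4 uses \eqref{bil} only for $r=0$ and only in the times $t,\bar t$.
That case does not depend on the constraint \eqref{dress}. The same proof
therefore gives the tau function of the two-dimensional Toda hierarchy
\cite{UT}.

\end{document}
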